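\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A short proof of Carl's inequality for quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hinrichs, Kolleck and Vyb\'\i ral showed that the entropy numbers and the Gelfand numbers
of every bounded linear operator $T$ between quasi-Banach spaces satisfy Carl's inequality
$$ \sup_{1\le k\le n}k^{\alpha}e_k(T)\le \gamma_\alpha \sup_{1\le k\le n} k^\alpha c_k(T),\qquad \alpha>0. $$
We give a short self-contained proof. A single covering bounds $e_n(T)$ by the larger of
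$2^{-\alpha}e_{\lceil n/2\rceil}(T)$ and a multiple of one Gelfand number, and induction on $n$ finishes the argument.
The Aoki-Rolewicz theorem is not needed, and the constant is smaller than the known one.
\end{abstract}

\section{Introduction}

Carl's inequality \cite{BC} says that the entropy numbers of an operator inherit any polynomial rate of decay from its
approximation, Kolmogorov or Gelfand numbers. It is a standard tool in operator theory, approximation theory and
the geometry of Banach spaces \cite{CaSt,ET,Pisier}. This note deals with Gelfand numbers, the case in which the passage
from Banach spaces to quasi-Banach spaces is not routine.

Let $X$ and $Y$ be quasi-Banach spaces. We write $B_X=\{x\in X:\|x\|_X\le 1\}$, and likewise $B_Y$.
The Gelfand and entropy numbers of a bounded linear operator $T:X\to Y$ are
\begin{align*}
 c_n(T)&=\inf\bigl\{\|T|_M\| : M\subset X \text{ a linear subspace},\ \codim M<n\bigr\},\\
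 e_n(T)&=\inf\bigl\{\rho>0 : T(B_X)\subset G+\rho B_Y \text{ for some } G\subset Y \text{ with } \#G\le 2^{n-1}\bigr\}.
\end{align*}
In particular, $e_n(T)\le\|T\|=c_1(T)$. Our aim is a simple proof of the following result of Hinrichs, Kolleck and
Vyb\'\i ral \cite[Theorem 1.1]{HKV}.

\begin{theo}\label{theo:main}
Given quasi-Banach spaces $X,Y$ and $\alpha>0$, there is $\gamma_\alpha>0$ such that every bounded linear operator
$T:X\to Y$ satisfies
\begin{equation}\label{eq:carl}
 \sup_{1\le k\le n}k^{\alpha}e_k(T)\le \gamma_\alpha \sup_{1\le k\le n} k^\alpha c_k(T),\qquad n\in\N.
\end{equation}
The constant depends only on $\alpha$ and on the constants in the quasi-triangle inequalities of $X$ and $Y$.
\end{theo}

Let us recall the earlier proofs. For Banach spaces one first treats approximation numbers by a dyadic decomposition of $T$,
and then reaches Gelfand numbers through an embedding of $Y$ into a space $\ell_\infty(S)$, see \cite{BC,CaSt,Pisier}.
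The second step rests on the Hahn-Banach theorem and is unavailable for quasi-Banach spaces.

The only proof of the general case that we know of is the one in \cite{HKV}. It renorms both spaces by the Aoki-Rolewicz theorem,
picks a sequence of subspaces $M_j\subset X$, and lifts to $X$ a net from each quotient $X/M_j$.
Every $x\in B_X$ is then expanded along all these nets and subspaces. The outcome is an entropy estimate with two
sequences of free integer parameters \cite[Theorem 3.3]{HKV}. These are chosen dyadically, a geometric series is summed,
and the remaining indices are filled in by monotonicity.

We keep the first step of that expansion, cf.\ \cite[Lemma 3.1]{HKV}. It writes $x\in B_X$ as
$$ x=f+\eps u+z, $$
where $f$ lies in a finite set, $u\in B_X$, and $z$ lies in a subspace on which $T$ is small.
The simplification is that $u$ need not be expanded any further: $Tu$ belongs to $T(B_X)$, the very set we are covering,
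so it can be approximated at the cost of an earlier entropy number of $T$. This gives
\begin{equation}\label{eq:rec}
 e_n(T)\le\max\bigl\{2^{-\alpha}e_{\lceil n/2\rceil}(T),\ A\,c_{\lceil n/(2L)\rceil}(T)\bigr\}
\end{equation}
with constants $A$ and $L$, and \eqref{eq:carl} follows on multiplying by $n^\alpha$ and using induction.
Only one subspace enters \eqref{eq:rec}, there is no series to sum, and all $n$ are treated alike.
The approximation error has just two terms, so no renorming is necessary.

Several ingredients have a history. The volume comparison in Lemma \ref{lem:net} is classical, cf.\
\cite[12.1.13]{Pietsch} and \cite[Lemma 2.1]{HKV}. For convex bodies, covering numbers were estimated through sections by
Litvak, Milman, Pajor and Tomczak-Jaegermann \cite{LMPT}. Bounding an entropy quantity by a fraction of itself is a device
familiar from the duality of entropy numbers, see \cite{TJ} and \cite[Section 3.3]{LT}.
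A scale-by-scale covering argument also underlies the Carl-type inequality for stable manifold widths in Banach spaces \cite{CDPW}.
What we add is the recursion \eqref{eq:rec} and its use in place of the iterative construction.

The note is organized as follows. Section \ref{Sec:quasi} fixes the notation and proves the volume estimate.
In Section \ref{Sec:proof} we prove \eqref{eq:rec} and Theorem \ref{theo:main}.
The rest shows that the two consequences drawn in \cite{HKV} also come straight from \eqref{eq:rec}:
the Lorentz space version in Section \ref{Sec:Lorentz}, and the lower bound for the Gelfand numbers of
$id:\ell_p^N\to\ell_q^N$ in Section \ref{Sec:appl}.

\section{Quasi-Banach spaces}\label{Sec:quasi}

As in \cite{HKV}, the scalars are real. We use the quasi-triangle inequality in its maximum form and fix $a,b\ge2$ such that
\begin{equation}\label{eq:quasi}
 \|x+x'\|_X\le a\max\{\|x\|_X,\|x'\|_X\},\qquad \|y+y'\|_Y\le b\max\{\|y\|_Y,\|y'\|_Y\}
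\end{equation}
for all $x,x'\in X$ and $y,y'\in Y$. If $\|x+x'\|_X\le C(\|x\|_X+\|x'\|_X)$, one may take $a=2C$.
If $\|\cdot\|_X$ is a $p$-norm with $0<p\le1$, that is, if $\|\cdot\|_X^p$ is subadditive, one may take $a=2^{1/p}$.
Completeness plays no role below, and subspaces need not be closed.

\begin{lemma}\label{lem:net}
Let $M\subset X$ be a subspace of finite codimension $d$ and let $0<\eps\le1$. Then there is a set $F\subset B_X$ with
$$ \#F\le (a^2/\eps)^d\qquad\text{and}\qquad B_X\subset F+\eps B_X+M. $$
\end{lemma}

\begin{proof}
For $d=0$ take $F=\{0\}$. Otherwise let $Q:X\to\R^d$ be a linear surjection with kernel $M$ and put $K=Q(B_X)$.
This set spans $\R^d$ and satisfies $[-1,1]K=K$ and $K+K\subset aK$. It is therefore a neighborhood of $0$,
because $a^dK$ contains $\sum_{i=1}^d[-1,1]v_i$ for any basis $v_1,\dots,v_d\in K$.

Let $F\subset B_X$ be any finite set with
\begin{equation}\label{eq:sep}
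 Qf-Qf'\notin\eps K\qquad\text{for all distinct } f,f'\in F.
\end{equation}
Take a Euclidean ball $D\supset Q(F)$ centered at $0$ and let $U$ be the interior of $K\cap D$, so that $0<\vol U<\infty$.
The sets $Qf+(\eps/a)U$, $f\in F$, are disjoint, since $U-U\subset aK$. They are open and lie in
$(K+K)\cap(D+D)\subset a(K\cap D)$, hence in $aU$. Comparing volumes gives $\#F\cdot(\eps/a)^d\le a^d$.

Now choose $F$ with \eqref{eq:sep} of largest cardinality. Then for each $x\in B_X$ there is $f\in F$ with
$Qx-Qf\in\eps K$, which means that $x\in f+\eps B_X+M$.
\end{proof}

\section{Proof of Carl's inequality}\label{Sec:proof}

Throughout this section $T:X\to Y$ is a bounded linear operator. Given $\alpha>0$, we put
$$ A=a^2b,\qquad L=\lceil\alpha+\log_2A\rceil,\qquad \gamma_\alpha=A\,(2L)^\alpha. $$

\subsection{Proof of Theorem \ref{theo:main}}

\begin{lemma}\label{lem:rec}
Let $n\in\N$, $k=\lceil n/2\rceil$ and $m=\lceil n/(2L)\rceil$. Then
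$$ e_n(T)\le\max\{2^{-\alpha}e_k(T),\ A\,c_m(T)\}. $$
\end{lemma}

\begin{proof}
Let $\rho>e_k(T)$ and $\sigma>c_m(T)$. Choose $G\subset Y$ with $\#G\le2^{k-1}$ and $T(B_X)\subset G+\rho B_Y$,
and a subspace $M$ with $\codim M\le m-1$ and $\|T|_M\|\le\sigma$.
Let $F$ be given by Lemma \ref{lem:net} for $\eps=2^{-\alpha}/b$.
Since $a^2/\eps\le2^L$ and the integer $L(m-1)$ is smaller than $n/2$, we have $\#F\le2^{\lfloor n/2\rfloor}=2^{n-k}$.
So the set $T(F)+\eps G$ has at most $2^{n-1}$ points.

Write a given $x\in B_X$ as $x=f+\eps u+z$ with $f\in F$, $u\in B_X$ and $z\in M$, and pick $g\in G$ with $\|Tu-g\|_Y\le\rho$.
By \eqref{eq:quasi} we have $\|z\|_X=\|(x-f)-\eps u\|_X\le a^2$ and
$$ \|Tx-(Tf+\eps g)\|_Y=\|\eps(Tu-g)+Tz\|_Y\le b\max\{\eps\rho,\,a^2\sigma\}=\max\{2^{-\alpha}\rho,\,A\sigma\}. $$
Thus $e_n(T)\le\max\{2^{-\alpha}\rho,A\sigma\}$, and we let $\rho\downarrow e_k(T)$ and $\sigma\downarrow c_m(T)$.
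\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The numbers $S_n=\max_{1\le j\le n}j^\alpha c_j(T)$ are non-decreasing, so it suffices to prove
$n^\alpha e_n(T)\le\gamma_\alpha S_n$ for all $n$. For $n=1$ this follows from $e_1(T)\le c_1(T)$.
For $n\ge2$, the indices in Lemma \ref{lem:rec} satisfy $k<n\le2k$ and $m\le n\le2Lm$. Hence, by induction,
\[ n^\alpha e_n(T)\le\max\{k^\alpha e_k(T),\ \gamma_\alpha\, m^\alpha c_m(T)\}\le\gamma_\alpha S_n. \qedhere \]
\end{proof}

For complex spaces the same proof works with $L$ doubled, because the real codimension of $M$ is twice its complex codimension.

\begin{remark}\label{rem:const}
If $X$ carries a $p$-norm and $Y$ a $q$-norm, $0<p,q\le1$, we have obtained
$$ \gamma_\alpha=2^{\alpha+2/p+1/q}\,\lceil\alpha+2/p+1/q\rceil^\alpha. $$
This is smaller than the bound $2^{2\alpha+2/p+3/q}(\alpha+2/p+1/q+2)^\alpha$ of \cite[Remark 3.4]{HKV}.

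Exponential growth in $1/p$ cannot be avoided, even if $Y$ is a Banach space. Let $T$ be the inclusion of $\ell_p$ into the space of
null sequences with the supremum norm. A ball of radius less than $1$ in that space contains only finitely many of the canonical
basis vectors, so $e_n(T)=1=\|T\|$ for all $n$. On the hyperplane $\sum_ix_i=0$ we have $|x_j|^p\le\sum_{i\ne j}|x_i|^p$
for every $j$, so $c_k(T)\le2^{-1/p}$ for $k\ge2$. Letting $n\to\infty$ shows that any constant in \eqref{eq:carl} is at least $2^{1/p}$
for this pair of spaces.
\end{remark}

\subsection{Lorentz space version}\label{Sec:Lorentz}

The next statement is \cite[Theorem 3.5]{HKV}, where it is deduced from \eqref{eq:carl} and Hardy's inequality.
It can also be obtained by summing \eqref{eq:rec}.

\begin{theo}\label{theo:Lorentz}
For $0<s\le\infty$ and $0<t<\infty$ there is $\gamma_{s,t}>0$, depending only on $s,t,a,b$, such that for all $N\in\N$
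$$ \Bigl(\sum_{n=1}^N n^{t/s-1}e_n(T)^t\Bigr)^{1/t}\le\gamma_{s,t}\Bigl(\sum_{n=1}^N n^{t/s-1}c_n(T)^t\Bigr)^{1/t}. $$
\end{theo}

\begin{proof}
Put $\beta=t/s-1$ and denote the two sums by $\Sigma_e$ and $\Sigma_c$. For $r,j\in\N$, exactly $r$ indices $n$ satisfy
$\lceil n/r\rceil=j$, and for each of them $j\le n\le rj$. Therefore all numbers $w_j\ge0$ satisfy
$$ \sum_{n=1}^N n^\beta w_{\lceil n/r\rceil}\le r^{1+|\beta|}\sum_{j=1}^N j^\beta w_j. $$
Take $\alpha=(2+|\beta|)/t$ in Lemma \ref{lem:rec}, raise to the power $t$, multiply by $n^\beta$ and sum over $n\le N$. This yields
$\Sigma_e\le\frac12\Sigma_e+A^t(2L)^{1+|\beta|}\Sigma_c$, and the claim follows because $\Sigma_e$ is finite.
\end{proof}

\section{Application to sparse recovery}\label{Sec:appl}

Suppose that vectors from the unit ball of $\ell_p^N$ are to be recovered from fewer than $n$ linear measurements.
If $x$ lies in the kernel of the measurements, then $x$ and $-x$ produce the same data. The worst-case error in $\ell_q^N$ is
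therefore at least a constant multiple of $c_n(id:\ell_p^N\to\ell_q^N)$.

The idea of bounding such Gelfand numbers from below by means of entropy numbers goes back to Carl and Pajor \cite{CP}.
Donoho \cite{D} used it for $p<1$, before Theorem \ref{theo:main} was available. The first complete proof in that range, by a
different method, is due to Foucart, Pajor, Rauhut and Ullrich \cite{FPRU}. The entropy argument was then justified in
\cite[Section 4]{HKV}. Because of the supremum in \eqref{eq:carl}, it requires a matching upper bound for the Gelfand numbers.
Lemma \ref{lem:rec} contains only one Gelfand number, and so that input is no longer needed.

Let $0<p<q\le\infty$ and $\theta=1/p-1/q$. Using the natural logarithm, put
$$ \varphi(x)=\min\Bigl\{1,\frac{1+\log(N/x)}{x}\Bigr\}^{\theta},\qquad 1\le x\le N. $$
We use the following known estimate, see \cite{S,Kuehn} and \cite[Section 3.2.2]{ET}. There is $C\ge1$, depending only on $p$ and $q$, with
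\begin{equation}\label{eq:schuett}
 C^{-1}\varphi(n)\le e_n(id:\ell_p^N\to\ell_q^N)\le C\varphi(n),\qquad 1\le n\le N.
\end{equation}

\begin{theo}
For $0<p<q\le\infty$ there is $c_{p,q}>0$ such that
$$ c_n(id:\ell_p^N\to\ell_q^N)\ge c_{p,q}\min\Bigl\{1,\frac{1+\log(N/n)}{n}\Bigr\}^{1/p-1/q}\qquad\text{whenever } 1\le n\le N. $$
\end{theo}

\begin{proof}
We drop the operator from the notation. For $1\le x\le y\le N$ we have $1+\log(N/x)\le(y/x)(1+\log(N/y))$, and hence
\begin{equation}\label{eq:phi}
 \varphi(x)\le(y/x)^{2\theta}\varphi(y).
\end{equation}
Fix $\alpha$ with $2^\alpha>4^\theta C^2$. The corresponding constants $A$ and $L$ depend only on $p$ and $q$.

If $2Ln\le N$, then \eqref{eq:schuett} and \eqref{eq:phi} give $2^{-\alpha}e_{Ln}<e_{2Ln}$.
Lemma \ref{lem:rec}, applied at the index $2Ln$, therefore forces
$$ A\,c_n\ge e_{2Ln}\ge C^{-1}(2L)^{-2\theta}\varphi(n). $$
If $2Ln>N$, we use that every subspace of codimension less than $n\le N$ contains a vector $x\ne0$, and that
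$\|x\|_q\ge N^{-\theta}\|x\|_p$ by H\"older's inequality. Thus $c_n\ge N^{-\theta}=\varphi(N)\ge(2L)^{-2\theta}\varphi(n)$.
\end{proof}

\end{document}
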